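\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ctn}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ld}{\lambda}
\newcommand{\sm}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{Z}}_{>0}}
\newcommand{\Ft}{{\mathbb{F}}_2}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
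\newcommand{\QT}{\operatorname{QT}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\dR}{\dim_{\mathrm{Rok}}}
\newcommand{\dRc}{\dim_{\mathrm{Rok}}^{\mathrm{c}}}
\newcommand{\CGAa}{C^*(G,A,\af)}
\newcommand{\andeqn}{\qquad\mbox{and}\qquad}

\title[Rokhlin dimension without strict comparison]{Rokhlin dimension
and the weak tracial Rokhlin property without strict comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Consider an action $\af$ of a nontrivial finite group $G$ on an
infinite-dimensional simple separable unital C*-algebra~$A$.
If $A$ is nuclear and $\af$ has the weak tracial Rokhlin property,
then $\af$ has Rokhlin dimension at most two.
If $A$ is stably finite and $\af$ has finite Rokhlin dimension,
with no commutation assumed between the towers, then
$\rc(A^{\af}) \leq \rc(A)$ and
$\rc(\CGAa) \leq \frac{1}{|G|} \rc(A)$.
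For every~$G$, we construct two actions on simple unital AH~algebras
with unique trace.
One has Rokhlin dimension one with commuting towers but not the weak
tracial Rokhlin property, and the other is strongly outer but has
infinite Rokhlin dimension.
A third example shows that the first result fails without nuclearity.
Together, these results determine all implications among
strong outerness, finite Rokhlin dimension,
and the weak tracial Rokhlin property for finite groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec_Intro}

We prove that, for actions of a nontrivial finite group $G$ on stably
finite simple separable unital nuclear C*-algebras, the three standard
weakenings of the Rokhlin property form a strict hierarchy:
\[
\begin{array}{c}\mbox{weak tracial}\\ \mbox{Rokhlin property}\end{array}
\quad\Longrightarrow\quad
\begin{array}{c}\mbox{finite}\\ \mbox{Rokhlin dimension}\end{array}
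\quad\Longrightarrow\quad
\mbox{strong outerness}.
\]
The second implication is elementary and known.
The first is Theorem~\ref{T_Dim}, which gives $\dR(\af) \leq 2$
and assumes nothing about comparison, traces,
or $\mathcal{Z}$-stability.
Neither implication can be reversed, for any~$G$,
even on AH~algebras with unique tracial state.
See Theorem~\ref{T_ExDim} and Theorem~\ref{T_ExOuter}.
The first implication is false for nonnuclear algebras
(Theorem~\ref{T_Nonnuc}).

The three conditions are told apart by Cuntz comparison in the fixed
point algebra.
We show in Theorem~\ref{T_rc} that if $\af$ has finite Rokhlin
dimension, then the radius of comparison satisfies
\begin{equation}\label{Eq_Main}
\rc(A^{\af}) \leq \rc(A)
\andeqn
\rc\bigl(\CGAa\bigr) \leq \frac{1}{|G|} \rc(A).
\end{equation}
The algebra need not be nuclear, the towers need not commute,
and the bounds do not involve the number of towers.
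Our strongly outer example has $\rc(A) = 1$ and
$\rc(A^{\af}) \geq |G|$, so its Rokhlin dimension is infinite.
Our example of Rokhlin dimension one satisfies~(\ref{Eq_Main}),
but it has invariant positive elements which are comparable in $A$
and not in~$A^{\af}$,
in a way which the weak tracial Rokhlin property forbids.

The tracial Rokhlin property \cite{Ph11}, and its weak form
\cite{HO, GHS}, ask for one Rokhlin tower which fills the algebra up to
a remainder that is small in the Cuntz order.
Finite Rokhlin dimension \cite{HWZ} asks for a bounded number of towers
which leave no remainder.
Gardella, Hirshberg, and Santiago observe in the introduction
to~\cite{GHS} that neither kind of condition has an evident reason to
imply the other, and they take up the problem of finding hypotheses under
which one does.
They show that finite Rokhlin dimension with commuting towers implies
the weak tracial Rokhlin property on infinite-dimensional finite simple
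unital algebras with strict comparison and countably many extreme
quasitraces, and that on unital Kirchberg algebras both conditions are
equivalent to pointwise outerness (Theorems B and~C of~\cite{GHS}).
Following Matui and Sato~\cite{MS14} and Liao~\cite{Liao},
Gardella, Hirshberg, and Vaccaro prove that, in the stably finite nuclear
case, strong outerness of $\af$ is equivalent both to a tracial version of
the weak tracial Rokhlin property for $\af \otimes \id_{\mathcal{Z}}$ and
to $\dR(\af \otimes \id_{\mathcal{Z}}) \leq 2$ (Theorem~A of~\cite{GHV}).
Each of these comparisons with Rokhlin dimension assumes strict
comparison or $\mathcal{Z}$-stability.
Our results say what is left when such hypotheses are removed.
In particular, strict comparison can't be dropped from Theorem~B
of~\cite{GHS}, even when there is just one quasitrace.

The inequalities~(\ref{Eq_Main}) were proved for the weak tracial Rokhlin
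property by Asadi-Vasfi, Golestani, and Phillips
(Theorems 4.1 and~4.5 of~\cite{AGP}).
For nuclear algebras, Theorem~\ref{T_Dim} and Theorem~\ref{T_ExDim} show
that our hypothesis is strictly weaker.
The earlier comparison results for positive Rokhlin dimension that we know
of concern radius zero and use commuting towers.
Almost unperforation is preserved in dimension one under a
$K_1$~hypothesis (Theorem~D of~\cite{GHS}),
and pureness of crossed products is treated in~\cite{ABMPS}.
(These two papers allow compact groups, which we do not consider.)
Pointwise outer actions which violate~(\ref{Eq_Main}) appear in
Example~6.22 of~\cite{AGP} and in~\cite{Asd}.
By Theorem~\ref{T_rc}, they all have infinite Rokhlin dimension.

A Cuntz subequivalence between invariant elements can be made invariant
by averaging it over a Rokhlin tower, as is done in \cite{GS}
and~\cite{AGP}.
With $d + 1$ towers, this only shows that $a \precsim b$ in $A$
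implies $a \precsim b \otimes 1_{d + 1}$ in~$A^{\af}$.
We remove the factor $d + 1$ in two stages.
When $a$ has very small rank, there is room for $d + 1$ copies of $a$
under $b$ whose orbits are mutually orthogonal,
and each tower is given its own copy.
A general position argument then reduces the problem to a single
nonzero element of small rank.

For Theorem~\ref{T_Dim}, we use the weak tracial Rokhlin property twice.
The second tower is chosen so that its remainder fits under one level of
the first.
Nuclearity and excision, used as in the proof of property~(SI)
in~\cite{MS12}, make this embedding central.
A third tower, built from many such embeddings, then covers the remainder.
Matrix models are used for the same purpose in \cite{Liao}
and~\cite{GHV}.
The AH~examples are equivariant forms of the construction of Villadsen
in~\cite{Vil}.
The nonnuclear example is of the kind studied by Dadarlat~\cite{Dad},
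and it uses nonamenability of a free group to control central sequences,
in the spirit of the work of Niu and Wang~\cite{NW}.

Here is an outline.
Definitions and standard facts are in Section~\ref{Sec_Prelim}.
Section~\ref{Sec_rc} proves~(\ref{Eq_Main}),
and Section~\ref{Sec_Dim}, which is independent of it,
proves the bound on the Rokhlin dimension.
The AH~examples are in Section~\ref{Sec_AH} and the nonnuclear example is
in Section~\ref{Sec_Nonnuc}.
Some remaining questions are listed in Section~\ref{Sec_Q}.

\section{Preliminaries}\label{Sec_Prelim}

Apart from fixing notation, this section records the known results that
we need, in the form in which they will be used.
Throughout the paper, $G$ is a finite group.

\subsection{Cuntz comparison}

For a C*-algebra $B$ and $a, b \in M_{\infty}(B)_{+}$, we write
$a \precsim_B b$ if $a$ is a norm limit of elements $y^* b y$ with
$y \in M_{\infty}(B)$.
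We write $a \sim_B b$ if also $b \precsim_B a$.
The subscript is omitted when only one algebra is involved.
The following facts are in Section~2 of each of \cite{Ror},
\cite{KR00}, and~\cite{KR02}.

\begin{lem}\label{L_Cu}
Let $B$ be a C*-algebra and let $a, b \in B_{+}$.
\begin{enumerate}
\item\label{L_Cu_1}
If $(a - \ep)_{+} \precsim b$ for all $\ep > 0$, then $a \precsim b$.
If $a \precsim b$ and $\ep > 0$, then
$(a - \ep)_{+} \precsim (b - \eta)_{+}$ for some $\eta > 0$.
\item\label{L_Cu_2}
If $a \precsim b$ and $\ep > 0$, there is $y \in B$ with
$y^* b y = (a - \ep)_{+}$.
Thus $v = b^{1/2} y$ is in $\overline{b B}$ and satisfies
$v^* v = (a - \ep)_{+}$.
\item\label{L_Cu_3}
If $\| a - b \| < \ep$, then $(a - \ep)_{+} \precsim b$.
\item\label{L_Cu_4}
If $a \in \overline{b B b}$, in particular if $a \leq b$,
then $a \precsim b$.
Moreover, $a + b \precsim a \oplus b$,
and $y^* y \sim y y^*$ for all $y \in B$.
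\end{enumerate}
\end{lem}

\begin{lem}\label{L_Compl}
Let $B$ be a unital C*-algebra, let $b \in B_{+}$,
let $y \in (\overline{b B b})_{+}$, and let $\eta > 0$.
Then there is $c \in (\overline{b B b})_{+}$ such that
$c (y - \eta)_{+} = 0$ and $b \precsim c \oplus y$.
\end{lem}

\begin{proof}
Let $h \in \overline{y B y}$ be the result of applying
$t \mapsto \min(1, t / \eta)$ to~$y$, and set $c = (1 - h) b (1 - h)$.
Then $c \in \overline{b B b}$ and $c (y - \eta)_{+} = 0$.
Since $b \leq 2 c + 2 h b h$ and $h b h \in \overline{y B y}$,
Lemma~\ref{L_Cu}(\ref{L_Cu_4}) gives $b \precsim c \oplus y$.
\end{proof}

The next statement is a form of Glimm's lemma.
It follows from the existence of a nonzero homomorphism
$C_0((0, 1], M_k) \to D$, which is Proposition~4.10 of~\cite{KR00}.

\begin{lem}\label{L_Glimm}
Let $D$ be a nonzero hereditary subalgebra of an infinite-dimensional
simple unital C*-algebra, and let $k \in \N$.
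Then there are $a \in D_{+}$ with $\| a \| = 1$ and
$w_1, \ldots, w_k \in D$ such that $w_i^* w_j = \dt_{i, j} a$
for all $i$ and~$j$.
\end{lem}

For unital~$B$, let $\QT(B)$ be the set of normalized $2$-quasitraces
on~$B$, each extended to $M_{\infty}(B)$ without renormalization.
For $\tau \in \QT(B)$ and $a \in M_{\infty}(B)_{+}$, set
$d_{\tau}(a) = \lim_{n \to \infty} \tau(a^{1/n})$.
The function $d_{\tau}$ is additive on direct sums and preserves Cuntz
subequivalence~\cite{BH}.
When $B$ is exact, $\QT(B)$ is the set of tracial states~\cite{Haa}.

\begin{dfn}[\cite{Tom06}]\label{D_rc}
Let $B$ be a stably finite unital C*-algebra and let $r \geq 0$.
Then $B$ has \emph{$r$-comparison} if $a \precsim b$ for all
$a, b \in M_{\infty}(B)_{+}$ such that
$d_{\tau}(a) + r < d_{\tau}(b)$ for every $\tau \in \QT(B)$.
The \emph{radius of comparison} $\rc(B) \in [0, \infty]$ is the infimum
of the numbers $r$ with this property.
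\end{dfn}

\subsection{Three freeness conditions}

\begin{ntn}\label{N_Ultra}
Fix a free ultrafilter $\om$ on~$\N$.
For a unital C*-algebra~$A$, let $A_{\om}$ be its ultrapower,
with $A \subseteq A_{\om}$ as the constant sequences.
An action $\af \colon G \to \Aut(A)$ induces actions on $A_{\om}$ and on
$M_n(A)$, also called~$\af$.
The fixed point algebra is~$A^{\af}$.
A \emph{tower} is a family $(f_g)_{g \in G}$ of mutually orthogonal
positive contractions such that $\af_g(f_h) = f_{g h}$
for all $g, h \in G$.
\end{ntn}

We will use Kirchberg's $\ep$-test (Lemma~A.1 of~\cite{Kir}) in the
following form, which we call \emph{saturation}.
Take countably many relations on a bounded tuple of elements
of~$A_{\om}$, formed using the algebraic operations, the action,
and fixed elements of~$A_{\om}$.
If every finite set of them can be satisfied up to an arbitrarily small
error, then all of them can be satisfied exactly.

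\begin{dfn}[\cite{HWZ}]\label{D_Dim}
Let $\af$ be an action of $G$ on a separable unital C*-algebra~$A$.
The \emph{Rokhlin dimension} $\dR(\af)$ is the least $d$ for which there
are towers $(f_g^{(l)})_{g \in G}$ in $A_{\om} \cap A'$,
for $l = 0, 1, \ldots, d$, with
$\sum_{l = 0}^d \sum_{g \in G} f_g^{(l)} = 1$.
It is $\infty$ if there is no such~$d$.
Requiring in addition that all the $f_g^{(l)}$ commute defines
$\dRc(\af)$, the \emph{Rokhlin dimension with commuting towers}.
\end{dfn}

The next definition is taken in the form of Definition~3.2
of~\cite{AGP}.

\begin{dfn}\label{D_wTRP}
An action $\af$ of $G$ on a simple unital C*-algebra $A$ has the
\emph{weak tracial Rokhlin property} if the following holds.
Given a finite set $F \subseteq A$, $\ep > 0$, and $x \in A_{+}$ of norm
one, there are mutually orthogonal positive contractions $f_g \in A$,
for $g \in G$, whose sum $f$ satisfies
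\[
1 - f \precsim_A x
\andeqn
\| f x f \| > 1 - \ep,
\]
and such that $\| [f_g, a] \| < \ep$ and
$\| \af_g(f_h) - f_{g h} \| < \ep$ for all $a \in F$ and $g, h \in G$.
If the $f_g$ can always be chosen to be projections, $\af$ has the
\emph{tracial Rokhlin property}~\cite{Ph11}.
\end{dfn}

\begin{lem}[Lemma~3.7 of~\cite{AGP}]\label{L_AGP}
Suppose $\af$ is an action of $G$ with the weak tracial Rokhlin property
on an infinite-dimensional simple unital C*-algebra~$A$.
If $a, b \in (A^{\af})_{+}$ satisfy $a \precsim_A b$,
and $0$ is a limit point of $\spec(b)$, then $a \precsim_{A^{\af}} b$.
\end{lem}

\begin{dfn}\label{D_Outer}
An action $\af$ of $G$ on a simple unital C*-algebra $A$ which has a
tracial state is \emph{strongly outer} if,
for every $g \in G \setminus \{ 1 \}$ and every $\af_g$-invariant tracial
state~$\tau$, the extension of $\af_g$ to $\pi_{\tau}(A)''$ is outer.
\end{dfn}

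The last lemma of this section is well known.

\begin{lem}\label{L_Outer}
Let $\af$ be an action of $G$ on a simple separable unital
C*-algebra~$A$.
\begin{enumerate}
\item\label{L_Outer_1}
Let $g \neq 1$, let $\tau$ be an $\af_g$-invariant tracial state,
and let $\tau_{\om}$ be the induced trace on~$A_{\om}$.
If some tower $(f_h)_{h \in G}$ in $A_{\om} \cap A'$ has
$\tau_{\om}\bigl( \sum_h f_h \bigr) > 0$,
then the extension of $\af_g$ to $\pi_{\tau}(A)''$ is outer.
\item\label{L_Outer_2}
If $\dR(\af) < \infty$, then $\af_g$ is outer for all $g \neq 1$.
If also $A$ has a tracial state, then $\af$ is strongly outer.
\end{enumerate}
\end{lem}

\begin{proof}
A bounded sequence which represents an element of $A_{\om} \cap A'$
asymptotically commutes, in the $2$-norm, with every element of
$\pi_{\tau}(A)''$.
So if the extension of $\af_g$ is inner, then
$\tau_{\om}((f_{g h} - f_h)^2) = 0$ for all~$h$.
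Since $f_{g h} f_h = 0$, this forces $\tau_{\om}(f_h) = 0$,
which proves~(\ref{L_Outer_1}).
The second part of~(\ref{L_Outer_2}) follows from~(\ref{L_Outer_1}).
For the first part, an inner automorphism of $A$ acts trivially on
$A_{\om} \cap A'$, while $\af_g$ moves every nonzero tower.
\end{proof}

\section{Finite Rokhlin dimension and the radius of
comparison}\label{Sec_rc}

In this section we prove the inequalities~(\ref{Eq_Main}).
The first step involves no group.
It says that, in a simple C*-algebra, comparison need only be checked for
one nonzero element.
The proof is a C*-algebraic form of the general position arguments used
for projective modules~\cite{Bass}.
The statement may well be known, but we have no reference for it.

\begin{prp}\label{P_One}
Let $B$ be a simple unital C*-algebra, let $S \subseteq \QT(B)$,
let $r \geq 0$, and let $x \in B_{+} \setminus \{ 0 \}$.
Suppose that $x \precsim c$ for every $c \in M_{\infty}(B)_{+}$ such that
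$d_{\tau}(c) > r$ for all $\tau \in S$.
If $a, b \in M_{\infty}(B)_{+}$ satisfy
$d_{\tau}(a) + r < d_{\tau}(b)$ for all $\tau \in S$,
then $a \precsim b$.
\end{prp}

\begin{proof}
Choose $n$ such that $a$ and $b$ are in $D = M_n(B)$, and regard $x$ as an
element of a corner of~$D$.
Since $D$ is simple and unital, there are $y_1, \ldots, y_m \in D$ with
$\sum_{j = 1}^m y_j^* x y_j = 1$.
Set $a_j = a^{1/2} y_j^* x y_j a^{1/2}$.
Then $a_1 + \cdots + a_m = a$, and $a_j \precsim x$ for all~$j$.

We claim that for $k = 0, 1, \ldots, m$ and every $\ep > 0$ there is
$v \in \overline{b D a}$ such that
\begin{equation}\label{Eq_Partial}
\| v^* v - (a_1 + \cdots + a_k) \| < \ep.
\end{equation}
For $k = 0$, take $v = 0$.
Assume the claim for some $k < m$, let $\ep > 0$, set $\eta = \ep / 3$,
and choose $v$ as in~(\ref{Eq_Partial}) with $\eta$ in place of~$\ep$.
The element $y = v v^*$ is in $\overline{b D b}$,
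and $y \sim v^* v \precsim a$.
By Lemma~\ref{L_Compl}, there is $c \in (\overline{b D b})_{+}$ with
$c (y - \eta)_{+} = 0$ and $b \precsim c \oplus y$.
For $\tau \in S$ we get
\[
d_{\tau}(c) \geq d_{\tau}(b) - d_{\tau}(a) > r.
\]
Hence $a_{k + 1} \precsim x \precsim c$,
and Lemma~\ref{L_Cu}(\ref{L_Cu_2}) provides $w \in \overline{c D}$ with
$w^* w = (a_{k + 1} - \eta)_{+}$.
Since $c \in \overline{b D b}$ and $w^* w \in \overline{a D a}$,
we have $w \in \overline{b D a}$.

Set $v_0 = v \kappa(v^* v)$, where $\kappa(0) = 0$ and
$\kappa(t) = [(t - \eta)_{+} / t]^{1/2}$ for $t > 0$.
Then
\[
v_0 \in \overline{b D a},
\qquad
v_0^* v_0 = (v^* v - \eta)_{+},
\andeqn
v_0 v_0^* = (y - \eta)_{+}.
\]
The last relation gives $c v_0 = 0$, so $w^* v_0 = 0$.
Therefore
\[
(v_0 + w)^* (v_0 + w) = (v^* v - \eta)_{+} + (a_{k + 1} - \eta)_{+},
\]
and the distance from this element to $a_1 + \cdots + a_{k + 1}$ is less
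than $3 \eta = \ep$.
So the claim holds for $k + 1$.

For $k = m$, the claim and Lemma~\ref{L_Cu} give
$(a - \ep)_{+} \precsim v^* v \sim v v^* \precsim b$.
Since $\ep > 0$ is arbitrary, $a \precsim b$.
\end{proof}

The next lemma is the averaging step, carried out once for each tower.

\begin{lem}\label{L_Avg}
Let $\af$ be an action of $G$ on a separable unital C*-algebra~$A$,
with $\dR(\af) \leq d < \infty$.
Let $x, c_0, \ldots, c_d \in M_n(A^{\af})_{+}$.
Suppose that $c_0, \ldots, c_d$ are mutually orthogonal and that
$x \precsim_A c_l$ for each~$l$.
Then $x \precsim_{A^{\af}} c_0 + \cdots + c_d$.
\end{lem}

\begin{proof}
Tensoring the towers with $1_{M_n}$, we may assume that $n = 1$.
Let $\ep > 0$ and set $c = c_0 + \cdots + c_d$.
Since $c_l \sim c_l^3$, there are $y_l \in A$ with
$y_l^* c_l^3 y_l = (x - \ep)_{+}$.
With towers as in Definition~\ref{D_Dim}, define
\[
w = \sum_{l = 0}^d \sum_{g \in G} c_l \af_g(y_l) (f_g^{(l)})^{1/2}
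\in A_{\om}.
\]
This element is $\af$-invariant.
In the expansion of $w^* c w$, terms with different indices $l$ vanish
because the $c_l$ are orthogonal.
Terms with the same $l$ and different group elements vanish because the
$f_g^{(l)}$ are orthogonal and commute with~$A$.
Using invariance of $c_l$ at the first step and invariance of $x$ at the
second, we get
\[
w^* c w
 = \sum_{l = 0}^d \sum_{g \in G} \af_g(y_l^* c_l^3 y_l) f_g^{(l)}
 = (x - \ep)_{+}.
\]
Averaging a representing sequence over $G$ shows that $w$ is represented
by a sequence in~$A^{\af}$.
So $(x - \ep)_{+} \precsim_{A^{\af}} c$ for every $\ep > 0$.
\end{proof}

\begin{lem}\label{L_Small}
Let $\af$ be an action of $G$ on a stably finite separable unital
C*-algebra~$A$, with $\dR(\af) \leq d < \infty$.
Suppose that $A$ has $r$-comparison, and let $\dt > 0$.
Let $x, c \in M_n(A^{\af})_{+}$ satisfy
\[
d_{\tau}(x) < \dt
\andeqn
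d_{\tau}(c) > r + (d + 1) |G| \dt
\]
for all $\tau \in \QT(A)$.
Then $x \precsim_{A^{\af}} c$.
\end{lem}

\begin{proof}
Let $\ep > 0$, and set $D = M_n(A^{\af})$ and $b_0 = c$.
For $l = 0, 1, \ldots, d$ in turn, we construct positive elements
$c_l, b_{l + 1} \in \overline{b_l D b_l}$ such that
\[
c_l b_{l + 1} = 0,
\qquad
(x - 2 \ep)_{+} \precsim_A c_l,
\andeqn
d_{\tau}(b_{l + 1}) > r + (d - l) |G| \dt
\]
for all $\tau \in \QT(A)$.

Suppose that $l \leq d$ and that $b_l$ has been constructed.
Then $d_{\tau}(b_l) > r + d_{\tau}(x)$ for all $\tau \in \QT(A)$,
so $x \precsim_A b_l$.
Choose $z \in M_n(A)$ such that $v = b_l^{1/2} z$ satisfies
$v^* v = (x - \ep)_{+}$, and set
\[
y = \sum_{g \in G} \af_g(v v^*)
  = b_l^{1/2} \Bigl( \sum_{g \in G} \af_g(z z^*) \Bigr) b_l^{1/2}
  \in \overline{b_l D b_l}.
\]
For $g \in G$ we have
$\af_g(v v^*) \sim_A \af_g(v^* v) = (x - \ep)_{+}$.
It follows that $(x - \ep)_{+} \precsim_A y$ and that
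$d_{\tau}(y) < |G| \dt$ for all $\tau \in \QT(A)$.
Use Lemma~\ref{L_Cu}(\ref{L_Cu_1}) to choose $\eta > 0$ such that
$c_l = (y - \eta)_{+}$ satisfies $(x - 2 \ep)_{+} \precsim_A c_l$.
Lemma~\ref{L_Compl}, applied in~$D$, gives
$b_{l + 1} \in (\overline{b_l D b_l})_{+}$ which is orthogonal to $c_l$
and satisfies $d_{\tau}(b_{l + 1}) \geq d_{\tau}(b_l) - d_{\tau}(y)$.
These elements have the required properties.

The elements $c_0, \ldots, c_d$ are mutually orthogonal and lie in
$\overline{c D c}$.
By Lemma~\ref{L_Avg},
$(x - 2 \ep)_{+} \precsim_{A^{\af}} c_0 + \cdots + c_d
\precsim_{A^{\af}} c$.
Since $\ep > 0$ is arbitrary, the lemma follows.
\end{proof}

\begin{thm}\label{T_rc}
Let $A$ be an infinite-dimensional stably finite simple separable unital
C*-algebra, and let $\af$ be an action of a finite group $G$ on $A$ with
$\dR(\af) < \infty$.
Then
\[
\rc(A^{\af}) \leq \rc(A)
\andeqn
\rc\bigl(\CGAa\bigr) \leq \frac{1}{|G|} \rc(A).
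\]
\end{thm}

\begin{proof}
We may assume that $\rc(A) < \infty$.
Set $d = \dR(\af)$ and $C = \CGAa$.
Since $\af$ is pointwise outer (Lemma~\ref{L_Outer}(\ref{L_Outer_2})),
$C$ is simple by Theorem~3.1 of~\cite{Kis}.
Let $p \in C$ be the average of the canonical unitaries.
It is a projection, and $a \mapsto a p$ is an isomorphism from $A^{\af}$
onto $p C p$~\cite{Ros}.
As $p$ is full and $A \subseteq C$,
the algebra $A^{\af}$ is simple and infinite-dimensional.

Let $s > \rc(A)$.
Choose $r > \rc(A)$ and $\dt > 0$ with $r + (d + 1) |G| \dt = s$.
Apply Lemma~\ref{L_Glimm} to $A^{\af}$, with $k > 1 / \dt$.
This gives a nonzero element $x \in (A^{\af})_{+}$ which is Cuntz
equivalent to each of $k$ mutually orthogonal elements of~$A^{\af}$.
So $d_{\tau}(x) < \dt$ for all $\tau \in \QT(A)$.
By Lemma~\ref{L_Small}, Proposition~\ref{P_One} applies to $A^{\af}$
and~$x$, with $s$ in place of $r$ and with
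$S = \{ \tau |_{A^{\af}} \colon \tau \in \QT(A) \}$.
Thus, for $a, b \in M_{\infty}(A^{\af})_{+}$,
\begin{equation}\label{Eq_Desc}
d_{\tau}(a) + s < d_{\tau}(b) \mbox{ for all } \tau \in \QT(A)
\quad \Longrightarrow \quad
a \precsim_{A^{\af}} b.
\end{equation}
In particular, $A^{\af}$ has $s$-comparison.
This proves the first inequality.

For the second, let $\rho \colon C \to M_{|G|}(A)$ be the regular
representation.
It is a unital embedding, so $C$ is stably finite.
For $a \in A^{\af}$ we have $\rho(a p) = a \otimes q$,
where $q \in M_{|G|}$ is a rank one projection.
Each $\tau \in \QT(A)$ therefore gives
$\widetilde{\tau} = |G|^{-1} \tau \circ \rho \in \QT(C)$, and
$d_{\widetilde{\tau}}(a p) = |G|^{-1} d_{\tau}(a)$ for
$a \in M_{\infty}(A^{\af})_{+}$.
Since $p$ is full, every element of $M_{\infty}(C)_{+}$ is Cuntz
equivalent to $a p$ for some such~$a$.
Now (\ref{Eq_Desc}) shows that $C$ has $(s / |G|)$-comparison.
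\end{proof}

\section{From the weak tracial Rokhlin property to finite Rokhlin
dimension}\label{Sec_Dim}

The goal of this section is Theorem~\ref{T_Dim}.
We begin by transferring Definition~\ref{D_wTRP} to the ultrapower.
It is important that the element which dominates the remainder is allowed
to lie in~$A_{\om}$.

\begin{lem}\label{L_Tower}
Let $\af$ be an action of $G$ with the weak tracial Rokhlin property on a
simple separable unital C*-algebra~$A$.
Let $S \subseteq A_{\om}$ be separable, and let $y \in (A_{\om})_{+}$ have
norm one.
Then there are a tower $(f_g)_{g \in G}$ in $A_{\om} \cap S'$ and
$v \in A_{\om}$ such that
\[
\| f_1 \| = 1,
\qquad
v^* v = 1 - \sum_{g \in G} f_g,
\andeqn
y v = v.
\]
If $\af$ has the tracial Rokhlin property,
the $f_g$ can be taken to be projections.
\end{lem}

\begin{proof}
Represent $y$ by a sequence $(y_n)$ of positive elements of norm one.
Choose a dense sequence in~$S$, and represent its $j$-th term by
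$(s_{j, n})_{n}$.
For each~$n$, apply Definition~\ref{D_wTRP} with
\[
F = \{ s_{1, n}, \ldots, s_{n, n} \},
\qquad
\ep = \tfrac{1}{n},
\andeqn
x = x_n = n \bigl( y_n - (1 - \tfrac{1}{n}) \bigr)_{+},
\]
and call the resulting elements $f_{g, n}$.
By Lemma~\ref{L_Cu}(\ref{L_Cu_2}), there is $v_n \in \overline{x_n A}$
with $v_n^* v_n = \bigl( 1 - \sum_g f_{g, n} - \frac{1}{n} \bigr)_{+}$.
Then $\| v_n \| \leq 1$ and $\| (1 - y_n) v_n \| \leq \frac{1}{n}$.
Let $f_g$ and $v$ be the classes of these sequences.
The norm condition in Definition~\ref{D_wTRP} gives
$\| \sum_g f_g \| = 1$.
Since the $f_g$ are orthogonal and have equal norms, $\| f_1 \| = 1$.
The other assertions are immediate.
\end{proof}

\begin{lem}\label{L_Norm}
Let $A$ be a simple unital C*-algebra,
and let $a \in A$ and $f \in A_{\om} \cap A'$ be positive elements of norm
one.
Then $\| a f \| = 1$.
\end{lem}

\begin{proof}
For $t \in (0, 1)$, the set $\{ b \in A \colon b (f - t)_{+} = 0 \}$ is a
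closed ideal of $A$ which does not contain~$1$, so it is zero.
Thus $(a - t)_{+} (f - t)_{+} \neq 0$.
As $a$ and $f$ commute, $\| a f \| > t^2$.
\end{proof}

Nuclearity enters only through the next lemma, whose proof follows the
method of Matui and Sato.
It uses two known results about a pure state $\ld$ on an
infinite-dimensional simple separable unital nuclear C*-algebra~$A$.
First, by Lemma~3.1 of~\cite{MS12}, $\id_A$ is a pointwise norm limit of
maps of the form
\begin{equation}\label{Eq_MS}
b \mapsto \sum_{i, i' = 1}^n \ld(c_i^* b c_{i'}) d_i^* d_{i'},
\qquad\mbox{with } c_1, \ldots, c_n, d_1, \ldots, d_n \in A.
\end{equation}
Second, $\ld$ can be excised (Proposition~2.2 of~\cite{AAP}):
for a finite set $E \subseteq A$ and $\dt > 0$,
there is $a_0 \in A_{+}$ of norm one with
$\| a_0 (z - \ld(z)) a_0 \| < \dt$ for all $z \in E$.

\begin{lem}\label{L_SI}
Let $A$ be an infinite-dimensional simple separable unital nuclear
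C*-algebra, let $F \subseteq A$ be finite, let $\ep > 0$,
and let $k \in \N$.
Then there is $a \in A_{+}$ of norm one with the following property.
Whenever $v \in A_{\om}$ is a contraction such that $a v = v$ and
$v^* v \in A'$, there are $s_1, \ldots, s_k$ in the linear span of $A v A$
such that
\[
\| s_j^* b s_{j'} - \dt_{j, j'} b v^* v \| < \ep
\]
for all $b \in F$ and $j, j' \in \{ 1, \ldots, k \}$.
\end{lem}

\begin{proof}
Fix a pure state~$\ld$, and choose a map as in~(\ref{Eq_MS}) which moves
each element of $F$ by less than $\ep / 2$.
Let $E$ be the set of all $c_i^* b c_{i'}$ with $b \in F$.
Choose $\dt > 0$ with
$2 \dt \bigl( \sum_i \| d_i \| \bigr)^2 < \ep / 2$,
and then choose $a_0$ by excision for $E$ and~$\dt$.
Choose $\gamma \in (0, 1)$ such that $2 \gamma \| z - \ld(z) \| < \dt$ for
all $z \in E$.
Apply Lemma~\ref{L_Glimm} to the hereditary subalgebra generated by
$(a_0 - (1 - \gamma))_{+}$, getting $a$ and $w_1, \ldots, w_k$.
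Then $\| w_j \| = 1$ and $\| a_0 w_j - w_j \| \leq \gamma$, so
\begin{equation}\label{Eq_Exc}
\| w_j^* z w_{j'} - \dt_{j, j'} \ld(z) a \| < 2 \dt
\end{equation}
for $z \in E$ and all $j$ and~$j'$.

Given~$v$, define $s_j = \sum_{i = 1}^n c_i w_j v d_i$.
By~(\ref{Eq_Exc}), for $b \in F$ the element $s_j^* b s_{j'}$ is within
$\ep / 2$ of
\[
\dt_{j, j'} \sum_{i, i' = 1}^n \ld(c_i^* b c_{i'}) d_i^* v^* a v d_{i'}
 = \dt_{j, j'} \Bigl( \sum_{i, i' = 1}^n
       \ld(c_i^* b c_{i'}) d_i^* d_{i'} \Bigr) v^* v,
\]
which in turn is within $\ep / 2$ of $\dt_{j, j'} b v^* v$.
\end{proof}

\begin{prp}\label{P_Two}
Let $\af$ be an action of $G$ with the weak tracial Rokhlin property on an
infinite-dimensional simple separable unital nuclear C*-algebra~$A$,
and let $k \in \N$.
Then there are towers $(f_g)_{g \in G}$ and $(f_g')_{g \in G}$ in
$A_{\om} \cap A'$, and $s_1, \ldots, s_k \in A_{\om} \cap A'$,
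such that, with $e = 1 - \sum_g f_g$ and $e' = 1 - \sum_g f_g'$:
\begin{enumerate}
\item\label{P_Two_1}
$f_g f_h' = f_h' f_g$ for all $g, h \in G$.
\item\label{P_Two_2}
$f_1 s_j = s_j$ for all~$j$.
\item\label{P_Two_3}
$s_j^* s_{j'} = \dt_{j, j'} e e'$ for all $j$ and~$j'$.
\end{enumerate}
If $\af$ has the tracial Rokhlin property,
the $f_g$ can be taken to be projections.
\end{prp}

\begin{proof}
Obtain $(f_g)_{g \in G}$ from Lemma~\ref{L_Tower} with $S = A$ and
$y = 1$.
This tower remains fixed.

Let $F \subseteq A$ be a finite set containing~$1$, let $\ep \in (0, 1)$,
and let $a$ be as in Lemma~\ref{L_SI}.
By Lemma~\ref{L_Norm}, $a f_1$ is a positive element of norm one.
Apply Lemma~\ref{L_Tower} again, with
$S = A \cup \{ f_g \colon g \in G \}$ and $y = a f_1$.
We get a tower $(f_g')_{g \in G}$ in $A_{\om} \cap A'$
satisfying~(\ref{P_Two_1}), and $v_0 \in A_{\om}$ with $v_0^* v_0 = e'$
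and $a f_1 v_0 = v_0$.
Since $1 - a$ and $1 - f_1$ lie between $0$ and $1 - a f_1$,
it follows that $a v_0 = f_1 v_0 = v_0$.
Set $v = v_0 e^{1/2}$.
Then $a v = f_1 v = v$, and $v^* v = e e'$ commutes with~$A$.
Let $s_1, \ldots, s_k$ be as in Lemma~\ref{L_SI}.
They satisfy~(\ref{P_Two_2}), because $f_1$ commutes with $A$ and
$f_1 v = v$.
They have norm at most~$2$, because $1 \in F$.

Now apply saturation to the tuple consisting of the $f_g'$ and the~$s_j$.
We obtain a tower $(f_g')_{g \in G}$ in $A_{\om} \cap A'$ and
$s_1, \ldots, s_k \in A_{\om}$ which satisfy (\ref{P_Two_1}),
(\ref{P_Two_2}), and
\[
s_j^* b s_{j'} = \dt_{j, j'} b e e'
\]
for all $b \in A$.
This relation contains~(\ref{P_Two_3}).
It also shows that each of the four terms in the expansion of
$(b s_j - s_j b)^* (b s_j - s_j b)$ is $\pm b^* b e e'$,
and that they cancel.
So $s_j \in A'$.
\end{proof}

\begin{thm}\label{T_Dim}
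Let $A$ be an infinite-dimensional simple separable unital nuclear
C*-algebra, and let $\af$ be an action of a finite group $G$ on~$A$.
\begin{enumerate}
\item\label{T_Dim_1}
If $\af$ has the weak tracial Rokhlin property, then $\dR(\af) \leq 2$.
\item\label{T_Dim_2}
If $\af$ has the tracial Rokhlin property, then $\dR(\af) \leq 1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k \in \N$, and adopt the notation of Proposition~\ref{P_Two}.
By saturation, for~(\ref{T_Dim_1}) it is enough to find three towers in
$A_{\om} \cap A'$ whose total sum is within $\frac{1}{k}$ of~$1$.

Set $z = e e'$, an invariant positive contraction.
Let $I = \{ 0 \} \amalg ( \{ 1, \ldots, k \} \times G )$,
with $G$ fixing $0$ and acting by left translation on the second
coordinate.
Let $u$ be the corresponding representation of $G$ on $\ell^2(I)$.
Define
\[
t_0 = z^{1/2}
\andeqn
t_{j, g} = \af_g(s_j).
\]
We have $f_g t_{j, g} = t_{j, g}$.
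Hence $f_h t_{j, g} = 0$ for $h \neq g$, and $e t_{j, g} = 0$.
Together with Proposition~\ref{P_Two}(\ref{P_Two_3}), this gives
$t_i^* t_{i'} = \dt_{i, i'} z$ for all $i, i' \in I$.
Therefore the formula
\[
\psi(T) = \sum_{i, i' \in I} T_{i, i'} t_i t_{i'}^*
\]
defines a positive contraction
$\psi \colon L(\ell^2(I)) \to A_{\om} \cap A'$ such that $T T' = 0$
implies $\psi(T) \psi(T') = 0$.
It satisfies $\af_g(\psi(T)) = \psi(u_g T u_g^*)$ for $g \in G$.

Write $\zeta_i$, for $i \in I$, for the standard basis vectors,
and write $[\xi]$ for the projection onto the span of a vector~$\xi$.
Define $u$-invariant unit vectors by $\xi_0 = \zeta_0$ and
$\xi_j = |G|^{-1/2} \sum_{g} \zeta_{j, g}$ for $j = 1, \ldots, k$.
Let $W_j$ be the orthogonal complement of $\xi_j$ in the span of
$\{ \zeta_{j, g} \colon g \in G \}$.
The isometry $\C \xi_j \oplus W_j \to \C \xi_{j - 1} \oplus W_j$ which
sends $\xi_j$ to $\xi_{j - 1}$ and is the identity on $W_j$ is
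equivariant.
Let $\eta_{j, g}$ be the image of $\zeta_{j, g}$ under this isometry.
The spaces $\C \xi_{j - 1} \oplus W_j$ are mutually orthogonal,
so the vectors $\eta_{j, g}$ are orthonormal,
and $u_h \eta_{j, g} = \eta_{j, h g}$.
Set
\[
\ld_j = \frac{k - j + 1}{k},
\qquad
P_g = \sum_{j = 1}^k \ld_j [\zeta_{j, g}],
\andeqn
Q_g = \sum_{j = 1}^k \ld_j [\eta_{j, g}].
\]
Then $(P_g)_{g \in G}$ and $(Q_g)_{g \in G}$ are towers for $\Ad(u)$, and
\begin{equation}\label{Eq_Shift}
\sum_{g \in G} (Q_g - P_g)
 = \sum_{j = 1}^k \ld_j \bigl( [\xi_{j - 1}] - [\xi_j] \bigr)
 = [\xi_0] - \frac{1}{k} \sum_{j = 1}^k [\xi_j].
\end{equation}

For $g \in G$, define
\[
h_g^{(0)} = f_g - \psi(P_g),
\qquad
h_g^{(1)} = e f_g',
\andeqn
h_g^{(2)} = \psi(Q_g).
\]
The positive contraction $\psi(P_g)$ satisfies
$f_g \psi(P_g) = \psi(P_g)$, so $0 \leq h_g^{(0)} \leq f_g$.
Thus the first family is a tower.
The second is a tower because $e$ is invariant and commutes with
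each~$f_g'$, and the third is one by the properties of~$\psi$.
Using (\ref{Eq_Shift}) and $\psi([\xi_0]) = e e'$, we get
\begin{align*}
\sum_{l = 0}^2 \sum_{g \in G} h_g^{(l)}
& = (1 - e) + e (1 - e') + e e'
     - \frac{1}{k} \psi \Bigl( \sum_{j = 1}^k [\xi_j] \Bigr)
\\
& = 1 - \frac{1}{k} \psi \Bigl( \sum_{j = 1}^k [\xi_j] \Bigr).
\end{align*}
This proves~(\ref{T_Dim_1}).

In case~(\ref{T_Dim_2}), we may take $e$ to be a projection.
Since $h_g^{(0)} \leq 1 - e$ and $h_g^{(1)} \leq e$,
the elements $h_g^{(0)} + h_g^{(1)}$ then form a single tower,
and two towers suffice.
\end{proof}

\section{Two actions on AH~algebras}\label{Sec_AH}

We now show that neither implication in the introduction can be reversed.
Both examples come from one construction, with different initial data.
As in~\cite{Vil}, the point evaluations in the connecting maps are twisted
by line bundles over projective spaces, and Euler classes provide the
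obstructions.
In this section $G$ is nontrivial.
Pullbacks of bundles along coordinate projections are suppressed in the
notation.

\begin{ctn}\label{C_AH}
Let $X_0$ be a connected finite CW~complex with an action of~$G$.
Let $V$ be a finite-dimensional unitary representation of $G$,
and let $v_0 \in V$ be an invariant unit vector.
For $n \geq 0$, make the following definitions.
\begin{enumerate}
\item
Set $r_n = (|G| + 1)^n \dim(V)$ and $N_n = |G| r_n = r_{n + 1} - r_n$.
\item
Let $Y_n = \C P^{N_n}$, with tautological line bundle~$L_n$,
and let $G$ act trivially on both.
Set $X_{n + 1} = X_n \times Y_n$.
\item
Choose $x_n \in X_n$ in such a way that, for every~$k$,
the images of $x_k, x_{k + 1}, \ldots$ in $X_k$ are dense.
\item
Define Hermitian $G$-vector bundles $E_n$ of rank $r_n$ over~$X_n$,
and unitary representations $H_n$ of dimension~$N_n$,
by $E_0 = X_0 \times V$ and
\[
H_n = \bigoplus_{g \in G} (E_n)_{g x_n}
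\andeqn
E_{n + 1} = E_n \oplus (H_n \otimes L_n).
\]
Here $h \in G$ sends the summand of $H_n$ indexed by $g$ to the one
indexed by $h g$, using the action on~$E_n$.
So $H_n$ is the direct sum of $r_n$ copies of the regular representation.
We have
\[
E_n = E_0 \oplus T_n,
\qquad\mbox{where}\qquad
T_n = \bigoplus_{j = 0}^{n - 1} H_j \otimes L_j.
\]
\item
Let $A_n$ be the algebra of continuous sections of $\End(E_n)$,
with the induced action of~$G$.
Define an equivariant unital embedding
$\ph_n \colon A_n \to A_{n + 1}$ by
\[
\ph_n(a) = a \oplus
  \Bigl( \bigoplus_{g \in G} a(g x_n) \Bigr) \otimes 1_{L_n}.
\]
\item
Let $A$ be the direct limit, and let $\af \colon G \to \Aut(A)$ be the
limit action.
We identify each $A_n$ with its image in~$A$.
\item
Let $p_n \in A_n^{\af}$ be the projection onto the line bundle
$X_n \times \C v_0 \subseteq E_n$,
and let $t_n \in A_n^{\af}$ be the projection onto~$T_n$.
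\end{enumerate}
\end{ctn}

\begin{lem}\label{L_Euler}
Let $Z$ be a nonempty compact metrizable space,
and let $\xi$ be either the zero bundle or a nontrivial complex line
bundle over~$Z$.
Then for every $m \in \N$, the bundle
$\xi \oplus \bigoplus_{j = 0}^{m - 1} L_j^{\oplus N_j}$ over
$Z \times Y_0 \times \cdots \times Y_{m - 1}$ has no nowhere vanishing
section.
\end{lem}

\begin{proof}
We use \v{C}ech cohomology with integer coefficients.
The Euler class of $\xi$ is $1$ or $c_1(\xi)$, and is nonzero.
The Euler class of $\bigoplus_j L_j^{\oplus N_j}$ is
$\prod_j c_1(L_j)^{N_j}$, which generates the top cohomology group of
$\prod_j Y_j$.
The cohomology of $\prod_j Y_j$ is free,
so the K\"unneth formula shows that the cross product of these two classes
is nonzero.
This product is the Euler class of the given bundle.
\end{proof}

\begin{lem}\label{L_Sec}
Adopt the notation of Construction~\ref{C_AH}.
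Let $\xi$ be a $G$-invariant subbundle of~$E_0$, let $k, n \in \N$,
and let $q \in M_k(A_n^{\af})$ be the projection onto
$(\xi \oplus T_n)^{\oplus k}$.
If $p_n \precsim_A q$, then $(\xi \oplus T_m)^{\oplus k}$ has a nowhere
vanishing section over $X_m$ for some $m \geq n$.
If $p_n \precsim_{A^{\af}} q$, the section can be chosen to be
equivariant.
\end{lem}

\begin{proof}
Cuntz subequivalence of projections is Murray--von Neumann subequivalence,
and in a direct limit this is implemented at a finite stage.
So there are $m \geq n$ and a column $w$ over $A_m$ with $w^* w = p_n$ and
$q w = w$.
In the second case $w$ can be taken over $A_m^{\af}$,
since $\bigcup_m A_m^{\af}$ is dense in~$A^{\af}$.
By the form of the connecting maps, the range of the image of $p_n$
in $A_m$ contains the constant section~$v_0$,
and the range of the image of $q$ is contained in
$(\xi \oplus T_m)^{\oplus k}$.
The section $w v_0$ is then as required.
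\end{proof}

\begin{lem}\label{L_Basic}
In Construction~\ref{C_AH}, the algebra $A$ is an infinite-dimensional
simple unital AH~algebra with a unique tracial state, and $\rc(A) = 1$.
The action $\af$ is strongly outer.
\end{lem}

\begin{proof}
Let $a \in A_k$ be nonzero.
There is $n \geq k$ such that $a$ does not vanish at the image of $x_n$
in~$X_k$.
Then the image of $a$ in $A_{n + 1}$ vanishes nowhere, so is full.
Hence $A$ is simple.
It is infinite-dimensional because $r_n \to \infty$.

For selfadjoint $a \in A_n$, the normalized fiberwise trace of $a$ is a
function on $X_n$ whose range is an interval.
This interval contains the value at $a$ of every tracial state on~$A_n$.
Applying $\ph_n$ divides its length by $|G| + 1$.
It follows that $A$ has exactly one tracial state~$\tau$.
On a projection in $A_n$ its value is the rank divided by~$r_n$.

By Section~5 of~\cite{Tom09}, a unital direct limit of section algebras of
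bundles $\End(E_n)$ has radius of comparison at most
$\limsup_n \dim(X_n) / (2 r_n)$, where $r_n$ is the rank of~$E_n$.
Here $\dim(X_n) = \dim(X_0) + 2 (r_n - r_0)$, so $\rc(A) \leq 1$.
On the other hand, $T_m \cong \bigoplus_{j < m} L_j^{\oplus N_j}$.
So Lemma~\ref{L_Euler} and Lemma~\ref{L_Sec}, both with $\xi = 0$,
show that $p_n \not\precsim_A t_n$.
Since $\tau(t_n) - \tau(p_n) = 1 - (r_0 + 1) / r_n \to 1$,
we get $\rc(A) \geq 1$.

Finally, let $f_{g, n} \in A_{n + 1}$ be the projection onto
$(E_n)_{g x_n} \otimes L_n$, the summand indexed by~$g$.
For fixed~$n$, these projections form a tower, commute with~$A_n$,
and have trace $1 / (|G| + 1)$.
The sequences $(f_{g, n})_n$ thus define a tower in $A_{\om} \cap A'$ to
which Lemma~\ref{L_Outer}(\ref{L_Outer_1}) applies.
\end{proof}

The first example uses the simplest possible initial data.

\begin{thm}\label{T_ExOuter}
For every nontrivial finite group~$G$,
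there are a simple unital AH~algebra $A$ with unique tracial state and a
strongly outer action $\af \colon G \to \Aut(A)$ such that
\[
\rc(A) = 1,
\qquad
\rc(A^{\af}) \geq |G|,
\andeqn
\dR(\af) = \infty.
\]
\end{thm}

\begin{proof}
In Construction~\ref{C_AH}, let $X_0$ be a point and let $V = \C$.
Then $t_n = 1 - p_n$.
By Lemma~\ref{L_Basic} and Theorem~\ref{T_rc},
it is enough to show that $\rc(A^{\af}) \geq |G|$.

The action on $X_m$ is trivial, so an equivariant section of a
$G$-vector bundle over $X_m$ is a section of its fixed subbundle.
The space of fixed vectors in $H_j$ has dimension~$r_j$.
Therefore the fixed subbundle of $T_m^{\oplus |G|}$ is isomorphic to
$\bigoplus_{j < m} L_j^{\oplus N_j}$.
Lemma~\ref{L_Euler} and Lemma~\ref{L_Sec} now give
\begin{equation}\label{Eq_NotBelow}
p_n \not\precsim_{A^{\af}} t_n \otimes 1_{|G|}
\end{equation}
for all $n \in \N$.

The algebra $A^{\af}$ is nuclear, so its quasitraces are traces.
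The fixed subbundle $E_n^G$ of $E_n$ has rank at least $r_{n - 1}$.
The section algebra of $\End(E_n^G)$ is a direct summand of $A_n^{\af}$,
and it contains the rank one projection~$p_n$.
Hence every tracial state $\sm$ on $A^{\af}$ satisfies
$\sm(p_n) \leq 1 / r_{n - 1}$, and
\[
\sm(t_n \otimes 1_{|G|}) - \sm(p_n)
 \geq |G| - \frac{|G| + 1}{r_{n - 1}}.
\]
Combining this with~(\ref{Eq_NotBelow}) and letting $n \to \infty$,
we get $\rc(A^{\af}) \geq |G|$.
\end{proof}

\begin{rmk}\label{R_Tracial}
On an algebra as in Theorem~\ref{T_ExOuter}, a strongly outer action has a
tower in $A_{\om} \cap A'$ whose remainder has trace zero
(Theorem~3.6 of~\cite{MS14}).
So Theorem~\ref{T_Dim} would be false if the remainder were only required
to be small in trace.
\end{rmk}

For the second example, we need an equivariant line bundle which becomes
trivial when the action is forgotten,
over a space which maps equivariantly to a free $G$-graph.

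\begin{ntn}\label{N_Graph}
Let $\Gamma$ be the complete bipartite graph with vertex classes
$G \times \{ 0 \}$ and $G \times \{ 1 \}$.
It is connected, and $G$ acts freely on it by left translation.
Let $S$ be the set of lines in $\ell^2(G)$ spanned by a vector
$z = (z_g)_{g \in G}$ with $| z_g | = 1$ for all~$g$.
This is a torus of dimension $|G| - 1$,
on which $G$ acts through the left regular representation.
Give $\Gamma \times S$ the diagonal action, which is free.
Let $\xi \subseteq (\Gamma \times S) \times \ell^2(G)$ be the
$G$-invariant line bundle whose fiber at $(\gamma, s)$ is~$s$.
\end{ntn}

\begin{lem}\label{L_Line}
The bundle $\xi$ of Notation~\ref{N_Graph} has a nowhere vanishing
section, but has no equivariant nowhere vanishing section.
\end{lem}

\begin{proof}
Choosing in each line $s \in S$ the vector $z$ with $z_1 = 1$ gives a
nowhere vanishing section.

The group of homotopy classes of maps $S \to \C \setminus \{ 0 \}$ is the
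augmentation ideal $J \subseteq \Z[G]$, with $\sum_g n_g g$ corresponding
to the map $\C z \mapsto \prod_g z_g^{n_g}$.
This identification respects the left actions of~$G$.
Suppose that $\sm$ is an equivariant nowhere vanishing section of~$\xi$.
Each coordinate function $s \mapsto \sm(\gamma, s)_g$ vanishes nowhere.
Its class $a_g \in J$ is independent of~$\gamma$,
because $\Gamma$ is connected.
The quotient of the coordinates indexed by $g$ and $h$ is $z_g / z_h$,
so $a_g - a_h = g - h$.
Thus $b = a_g - g \in \Z[G]$ does not depend on~$g$.
Equivariance of $\sm$ gives $a_{h g} = h a_g$,
so $h b = b$ for all $h \in G$.
Hence $b$ is an integer multiple of $\sum_g g$,
and its augmentation is divisible by~$|G|$.
But the augmentation of $b$ is~$-1$, a contradiction.
\end{proof}

\begin{thm}\label{T_ExDim}
For every nontrivial finite group~$G$,
there are a simple unital AH~algebra $A$ with unique tracial state and
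$\rc(A) = 1$, and an action $\af \colon G \to \Aut(A)$, such that:
\begin{enumerate}
\item\label{T_ExDim_1}
$\dR(\af) = \dRc(\af) = 1$.
\item\label{T_ExDim_2}
There are $a, b \in (A^{\af})_{+}$ with $\spec(b) = [0, 1]$ such that
$a \precsim_A b$ but $a \not\precsim_{A^{\af}} b$.
\item\label{T_ExDim_3}
$\af$ does not have the weak tracial Rokhlin property.
\end{enumerate}
\end{thm}

\begin{proof}
Using Notation~\ref{N_Graph}, apply Construction~\ref{C_AH} with
$X_0 = \Gamma \times S$, with $V = \ell^2(G)$,
and with $v_0$ a constant unit vector.
The statements about $A$ are in Lemma~\ref{L_Basic}.

We first prove~(\ref{T_ExDim_2}).
Let $q_0 \in A_0^{\af}$ be the projection onto~$\xi$,
and let $h \colon Y_0 \to [0, 1]$ be a continuous surjection.
With respect to the decomposition $E_1 = E_0 \oplus T_1$,
define elements of $A_1^{\af}$ by
\[
a = p_1,
\qquad
b = q_0 \oplus (h \cdot 1_{T_1}),
\andeqn
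q = q_0 \oplus 1_{T_1}.
\]
Then $\spec(b) = [0, 1]$ and $b \leq q$.
Since $\xi$ is a trivial line bundle by Lemma~\ref{L_Line},
we have $a \sim_A q_0 \oplus 0 \leq b$.

Suppose that $a \precsim_{A^{\af}} b$.
Then $p_1 \precsim_{A^{\af}} q$.
By Lemma~\ref{L_Sec}, for some $m$ the bundle $\xi \oplus T_m$ has an
equivariant nowhere vanishing section.
The action on $X_m$ is free,
so this is a nowhere vanishing section of the quotient bundle over
\[
X_m / G = Z \times Y_0 \times \cdots \times Y_{m - 1},
\qquad\mbox{where } Z = X_0 / G.
\]
The line bundle $\xi / G$ over $Z$ is nontrivial by Lemma~\ref{L_Line}.
The bundle $(X_0 \times H_j) / G$ over $Z$ is pulled back from the graph
$\Gamma / G$, so it is trivial of rank~$N_j$.
The quotient of $\xi \oplus T_m$ is therefore isomorphic to
$(\xi / G) \oplus \bigoplus_{j < m} L_j^{\oplus N_j}$,
and we have contradicted Lemma~\ref{L_Euler}.

Part~(\ref{T_ExDim_3}) follows from (\ref{T_ExDim_2}) and
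Lemma~\ref{L_AGP}.

For~(\ref{T_ExDim_1}), let $\beta_g^{(l)} \in C(\Gamma)$ be the
barycentric coordinate of the vertex $(g, l)$.
For $l = 0$ and $l = 1$ these functions form a tower,
and their total sum is~$1$.
Composing with the projection $X_n \to \Gamma$ gives two such towers in
the center of~$A_n$.
Letting $n$ vary, we get two commuting towers in $A_{\om} \cap A'$ with
sum~$1$.
So $\dRc(\af) \leq 1$.
If $\dR(\af)$ were~$0$, Lemma~\ref{L_Avg} would
contradict~(\ref{T_ExDim_2}).
\end{proof}

\section{A nonnuclear example}\label{Sec_Nonnuc}

In this section we show that Theorem~\ref{T_Dim} needs nuclearity,
even for the tracial Rokhlin property.
Again $G$ is nontrivial.
Let $\Ft$ be the free group on generators $w_1$ and~$w_2$.

\begin{ctn}\label{C_Free}
Let $D = C^*(\Ft)$, the full group C*-algebra.
\begin{enumerate}
\item
Since $D$ is residually finite-dimensional~\cite{Choi},
we can choose unital finite-dimensional representations
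$\sm_n \colon D \to L(K_n)$ such that $\dim(K_n) \to \infty$ and such that
$\bigoplus_{n \geq m} \sm_n$ is faithful for every~$m$.
\item
Define unitary representations $(V_n, u_n)$ of~$G$ as follows.
Let $V_0 = \C$ be the trivial representation, and set
\[
V_{n + 1} = V_n \oplus \bigl( K_n \otimes V_n \otimes \ell^2(G) \bigr),
\]
with $G$ acting trivially on $K_n$ and by left translation on
$\ell^2(G)$.
\item
Set $A_n = D \otimes L(V_n)$, with the action $\id_D \otimes \Ad(u_n)$.
Define an equivariant unital embedding
$\ph_n \colon A_n \to A_{n + 1}$ by
\[
\ph_n(a) = a \oplus
  \bigl( 1_D \otimes (\sm_n \otimes \id)(a) \otimes 1_{\ell^2(G)} \bigr).
\]
\item
Let $A$ be the direct limit and let $\af$ be the limit action.
We identify each $A_n$ with its image in~$A$.
\end{enumerate}
\end{ctn}

\begin{lem}\label{L_FreeTRP}
In Construction~\ref{C_Free}, the algebra $A$ is infinite-dimensional,
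simple, separable, unital, and stably finite,
and $\af$ has the tracial Rokhlin property.
\end{lem}

\begin{proof}
Each $A_n$ is residually finite-dimensional, so $A$ is stably finite.
Set $B_n = 1_D \otimes L(V_n)$.
Then $\ph_n$ restricts to a unital embedding of the matrix algebra $B_n$
in $B_{n + 1}$.

Let $x_0 \in (A_k)_{+}$ have norm one, and let $t \in (0, 1)$.
For $n \geq k$, the image of $x_0$ in $A_n$ has $x_0$ as a direct summand.
So for some $n \geq k$, its image under $\sm_n \otimes \id$ has norm
greater than~$t$.
Taking a spectral projection, we find a nonzero projection
$q \in B_{n + 1}$ such that
\begin{equation}\label{Eq_q}
q x_0 q \geq t q.
\end{equation}
Since $q$ is full in $A_{n + 1}$, it follows that $A$ is simple.

Now let $F$, $\ep$, and $x$ be as in Definition~\ref{D_wTRP},
with $\ep < 1$.
Choose $k$ such that every element of $F$ is at distance less than
$\ep / 2$ from~$A_k$, and such that there is $x_0 \in (A_k)_{+}$ of norm
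one with $\| x - x_0 \| < \ep / 2$.
Take $n$ and $q$ as in~(\ref{Eq_q}), with $t = 1 - \ep / 2$.
Then $q x q \geq t' q$ for some $t' > 1 - \ep$.
In particular, $q \precsim_A x$.

Choose $m > n$ such that $\dim(V_m) / \dim(V_{m + 1})$ is smaller than the
normalized trace of $q$ in $B_{n + 1}$.
Let $f_g \in B_{m + 1}$ be the projection onto
$K_m \otimes V_m \otimes \C \dt_g$, and set $f = \sum_g f_g$.
These projections form a tower which commutes with~$A_m$.
Comparing ranks in $B_{m + 1}$ gives $1 - f \precsim_A q \precsim_A x$.
Finally, $f q$ is a nonzero projection, so
$\| f x f \| \geq \| f q x q f \| \geq t' > 1 - \ep$.
\end{proof}

\begin{thm}\label{T_Nonnuc}
For every nontrivial finite group~$G$,
there are a stably finite simple separable unital C*-algebra $A$ and an
action $\af \colon G \to \Aut(A)$ which has the tracial Rokhlin property
and satisfies $\dR(\af) = \infty$.
\end{thm}

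\begin{proof}
Take $A$ and $\af$ from Construction~\ref{C_Free}.
By Lemma~\ref{L_FreeTRP}, only the Rokhlin dimension is in question.
Suppose that $\dR(\af) = d < \infty$, and let $\dt > 0$.
Regard $w_1$ and $w_2$ as unitaries in $A_0 = D$.
Lifting the towers, we find $m$ and positive contractions
$f_0, \ldots, f_d \in A_m$ such that
\begin{equation}\label{Eq_Approx}
\| [f_l, w_i] \| < \dt,
\qquad
\| f_l \af_g(f_l) \| < \dt,
\andeqn
\Bigl\| 1 - \sum_{l = 0}^d \sum_{h \in G} \af_h(f_l) \Bigr\| < \dt
\end{equation}
for $l = 0, \ldots, d$, for $i = 1, 2$, and for $g \neq 1$.

Write $V_m = V_0 \oplus V'$.
The image of $w \in \Ft$ in $A_m$ is $w \oplus (1_D \otimes \rho(w))$,
for a unitary representation $\rho$ of $\Ft$ on~$V'$.
Let $A_m$ act on $\ell^2(\Ft) \otimes V_m$ through the left regular
representation of~$\Ft$.
The unitaries $1 \otimes u_m(g)$ implement~$\af$,
and they act trivially on $\ell^2(\Ft) \otimes V_0$.
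For $w \in \Ft$, let $R_w$ be the unitary $\dt_y \mapsto \dt_{y w}$ on
$\ell^2(\Ft)$, so that $R_w \otimes 1$ commutes with~$A_m$.
Set $\xi = \dt_1 \otimes 1 \in \ell^2(\Ft) \otimes V_0$,
and let $\zeta_l$ be the component of $f_l \xi$ in
$\ell^2(\Ft) \otimes V'$.

Since $w_i \xi = (R_{w_i} \otimes 1) \xi$,
the first part of~(\ref{Eq_Approx}) gives
$\| w_i f_l \xi - (R_{w_i} \otimes 1) f_l \xi \| < \dt$.
Taking components in $\ell^2(\Ft) \otimes V'$, we get
\[
\| \pi(w_i) \zeta_l - \zeta_l \| < \dt,
\qquad\mbox{where } \pi(w) = R_w^{-1} \otimes \rho(w).
\]
By Fell's absorption principle, $\pi$ is a multiple of the regular
representation of~$\Ft$.
So Kesten's theorem~\cite{Kes} gives
$\bigl\| \sum_{i = 1}^2 (\pi(w_i) + \pi(w_i)^*) \bigr\| \leq 2 \sqrt{3}$,
whence
\[
\tfrac{1}{2} \| \zeta_l \|^2
 \leq (4 - 2 \sqrt{3}) \| \zeta_l \|^2
 \leq \sum_{i = 1}^2 \| \pi(w_i) \zeta_l - \zeta_l \|^2
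 < 2 \dt^2.
\]
Thus $\| \zeta_l \| < 2 \dt$.

For $g \in G$ we have $\af_g(f_l) \xi = (1 \otimes u_m(g)) f_l \xi$.
This vector has the same norm as $f_l \xi$,
and differs from $f_l \xi$ by at most $2 \| \zeta_l \| < 4 \dt$.
Taking $g \neq 1$ and using the second part of~(\ref{Eq_Approx}), we get
\[
\| f_l \xi \|^2
 \leq | \langle \af_g(f_l) \xi, f_l \xi \rangle | + 4 \dt
 < 5 \dt.
\]
The third part of~(\ref{Eq_Approx}) now implies that
$1 - \dt < (d + 1) |G| \sqrt{5 \dt}$.
For small~$\dt$, this is false.
\end{proof}

\section{Open problems}\label{Sec_Q}

The bound in Theorem~\ref{T_Dim}(\ref{T_Dim_2}) is optimal,
since there are actions on UHF algebras which have the tracial Rokhlin
property but not the Rokhlin property.
We have not determined the best bound in
Theorem~\ref{T_Dim}(\ref{T_Dim_1}).

\begin{qst}\label{Q_One}
Let $\af$ be an action of a finite group with the weak tracial Rokhlin
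property on a simple separable unital nuclear C*-algebra.
Must $\dR(\af)$ be at most one?
\end{qst}

The Euler class arguments of Section~\ref{Sec_AH} rely on the twisting of
the point evaluations, which is also the source of higher stable rank
in~\cite{Vil}.

\begin{qst}\label{Q_sr}
Are there examples as in Theorem~\ref{T_ExOuter} and
Theorem~\ref{T_ExDim} in which $A$ has stable rank one?
\end{qst}

If $\dR(\af) \leq d$, then Lemma~\ref{L_Avg} shows that
$a \precsim_A b$ implies $a \precsim_{A^{\af}} b \otimes 1_{d + 1}$
for $a, b \in M_{\infty}(A^{\af})_{+}$.
A converse would characterize finite Rokhlin dimension without reference
to central sequences.

\begin{qst}\label{Q_Cu}
Let $\af$ be a strongly outer action of a finite group on a stably finite
simple separable unital nuclear C*-algebra~$A$.
Suppose there is $N \in \N$ such that $a \precsim_A b$ implies
$a \precsim_{A^{\af}} b \otimes 1_N$ for all
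$a, b \in M_{\infty}(A^{\af})_{+}$.
Is $\dR(\af)$ finite?
\end{qst}

\end{document}
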